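# Tight Width-Depth Tradeoffs for Monotone Algebraic Branching Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörfler and Rogovskyy (2026) showed that a monotone algebraic branching program (mABP) of width $3\le w<k$ for $\mathrm{imm}_{k,n}$ has depth at least $\left(\frac{k}{w-1}\right)^{\frac12\lfloor n^{1/(w-2)}\rfloor-1}$. We determine the optimal depth up to an absolute constant in the exponent. For all $3\le w<k$ and $n\ge w^2$, it is

$$\left(\frac{kr}{w}\right)^{\Theta(r\,n^{1/r})},\qquad r=\min\left\{\left\lfloor \tfrac{w-1}{2}\right\rfloor,\lceil\log n\rceil\right\}.$$

It follows that $\mathsf{mVBP}_{w(n)}\subsetneq\mathsf{mVBP}_{w(n)+1}$ for every polynomially bounded $w(n)\ge 3$. The method also shows that simulating monotone formulas in polynomial size requires width exactly $2j+1$ at constant depth $2j$, and width $\Theta(\log n)$ at unbounded depth.

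## 1 Introduction

Many separations that remain open for general algebraic computation are known in the monotone setting. Work of Snir [Sni80], Hrubeš and Yehudayoff [HY16], and Yehudayoff [Yeh19] gives

$$\mathsf{mVF}\subsetneq\mathsf{mVBP}\subsetneq\mathsf{mVP}\subsetneq\mathsf{mVNP}.$$

Within $\mathsf{mVBP}$ one can restrict the width, which counts the registers of a computation. If cancellations are allowed, three registers already simulate all formulas [BC92]. For monotone circuits, in contrast, Arvind, Joglekar and Srinivasan [AJS09] found an infinite constant-width hierarchy.

Dörfler and Rogovskyy [DR26] recently proved such a hierarchy for mABPs. Let $D(w,k,n)$ be the least depth of an mABP of width at most $w$ for the iterated matrix multiplication polynomial $\mathrm{imm}_{k,n}$. Their main theorem states that

$$D(w,k,n)\ \ge\ \left(\frac{k}{w-1}\right)^{\frac12\lfloor n^{1/(w-2)}\rfloor-1}\qquad(3\le w<k).$$

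For constant $w$, their upper bound has $n^{1/\lfloor (w-1)/2\rfloor}$ in the exponent instead. Their lower bound becomes trivial once $w$ exceeds $\log_3 n+2$.

Komarath and Narayanan [KN26] then characterized the bounded-width monotone complexity of coloured isomorphism polynomials. They fix both the pattern graph and the width. For a path pattern, this corresponds to fixing $n$ and $w$ and letting $k\to\infty$. Their constants depend on the pattern and the width, so the result does not cover fixed $k$ or growing width.

### 1.1 Our Contributions

**A Tight Tradeoff.** Our main result is the following.

**Theorem 1.1.** *Let $3\le w<k$ and $n\ge w^2$, and put $r=\min\{\lfloor (w-1)/2\rfloor,\lceil\log n\rceil\}$. Then*

$$\log D(w,k,n)=\Theta\!\left(r\,n^{1/r}\log\frac{kr}{w}\right)$$

*with absolute implied constants. The lower bound holds for every monotone polynomial with the same support as $\mathrm{imm}_{k,n}$.*

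The lower bound is new, while the upper bound is the construction of [DR26]. For $w\le 2\log n$, the theorem says that $D=k^{\Theta(w\,n^{1/\lfloor (w-1)/2\rfloor})}$. For larger $w$, it says that $D=(k\log n/w)^{\Theta(\log n)}$, which is $n^{\Theta(\log\log n)}$ when $k=w+1$.

We do not optimize the constants, and we do not treat $n<w^2$. The bound of [DR26] is nontrivial only for $n\ge3^{w-2}$.

**A Hierarchy at Every Polynomial Width.** One extra register adds power at every polynomially bounded width (Corollary 4.9). For growing widths, [DR26] separates $w$ from $w'$ in two situations. Either $w$ is below $\log n/\log\log n$ and $w'\ge(1+\varepsilon)w$, or $\log w=o(\log w')$.

**The Width of Constant-Depth Formulas.** Width $2j+1$ simulates monotone formulas of depth $2j$, and width $j-1$ does not [DR26]. We show that width $2j$ does not either (Theorem 5.1). A related fixed-power separation, for programs whose edge labels are single variables or scalars, appears in [KN26].

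**The Width of General Formulas.** By [DR26], $\mathsf{mVF}$ lies in $\mathsf{mVBP}_{O(\log n)}$ but not in $\mathsf{mVBP}_{o(\log n/(\log\log n)^2)}$. We close this gap by showing $\mathsf{mVF}\not\subseteq\mathsf{mVBP}_{o(\log n)}$ (Theorem 6.2).

## 2 Preliminaries

### 2.1 Basic Notions

We write $[n]=\{1,\dots,n\}$, and $\log$ has base 2. Intervals consist of integers. An interval is *dyadic* if it has the form $\{q2^j+1,\dots,(q+1)2^j\}$. Every interval of length $L$ contains a dyadic interval of length at least $L/4$. The *support* of a polynomial is its set of monomials with nonzero coefficient.

### 2.2 Algebraic Branching Programs and Formulas

An mABP of *depth* $d$ is a directed graph with layers $0,\dots,d$, which we also call *times*. Layer $0$ consists of the source and layer $d$ of the sink. Edges join consecutive layers and carry affine forms with nonnegative real coefficients. The program computes the sum, over all source-sink paths, of the product of the labels. Its *width* is the largest size of a layer.

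We use the classes of [DR26], which consist of families of polynomials with polynomially bounded degree and number of variables. The class $\mathsf{mVBP}_{w(n)}$ requires polynomial-size mABPs of width at most $w(n)$. The class $\mathsf{mVF}$ requires polynomial-size monotone formulas, and $\mathsf{mVF}_j$ requires such formulas of depth at most $j$, with unbounded fan-in.

We use the following upper bound.

**Theorem 2.1** ([DR26, Theorem 8.4]). *For $w\ge3$ and $1\le r\le\lfloor(w-1)/2\rfloor$,*

$$D(w,k,n)\le n\cdot\left\lceil k\Big/\left\lfloor\tfrac{w-2}{2r-1}\right\rfloor\right\rceil^{r(\lceil n^{1/r}\rceil-1)}.$$

### 2.3 Word Polynomials

A *word* is an element $\kappa\in[k]^{n-1}$. Its coordinates are called *positions*, and we picture position $p$ between the indices $p$ and $p+1$ of $[n]$.

Suppose each $i\in[n]$ has a set $\Gamma(i)$ of positions containing $\{i-1,i\}\cap[n-1]$. The associated *word polynomial* is

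$$\sum_{\kappa}m_\kappa,\qquad m_\kappa=\prod_{i=1}^n y_{i,\,\kappa|_{\Gamma(i)}},$$

where the $y_{i,\alpha}$ are distinct variables. The smallest choice of $\Gamma$ gives, after renaming variables,

$$\mathrm{imm}_{k,n}=\sum_\kappa\prod_{i=1}^n x^{(i)}_{\kappa_{i-1},\kappa_i}\qquad(\kappa_0=\kappa_n=1).$$

Section 6 uses a second choice.

## 3 Proof Overview

We follow the path that produces the monomial of a random word. While this path is partway through an interval $B$ of matrices, its current node determines a letter of the word inside $B$. At any time fixed in advance, this happens with probability at most $w/k$. Disjoint intervals give independent events.

**Two nodes per level.** The Decomposition Lemma of [DR26] finds a constant path leaving the source and another entering the sink, but it removes only one node per layer. We remove two.

Suppose that, while the path works on $B$, every layer holds one node that has not started $B$ and one that has finished it. Then only $w-2$ nodes are left for $B$. Otherwise, we show that the path is partway through $B$ at one of two predictable times. This is unlikely to happen for many intervals at once, which already gives the right exponent for constant width. The count of two nodes per level also underlies the rank rule of [KN26].

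**Accumulating probability.** For growing width, we descend through smaller and smaller intervals and record unlikely events along the way. We also narrow down a window of time, so that all relevant times can be named at total cost polynomial in the depth. A union bound then gives the lower bound. Charging a factor for each shrinking of the degree goes back to Shamir and Snir [SS80, Sni80].

**Beating $w/k$.** The factor $w/k$ is useless when $k=w+1$, so we use a dichotomy. If some subinterval of $B$ always uses noticeably fewer nodes than $B$, we move there and lower our budget of nodes. This can happen only a limited number of times.

Otherwise, each piece of $B$ occupies nearly the whole budget at some time. At such a time the path must either use one of the few remaining nodes or be in that very piece. This replaces $w/k$ by a power of $w/(kr)$. Tracking how space is shared among subproblems is similar in spirit to the connectivity lower bound of Edmonds, Poon and Achlioptas [EPA99].

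## 4 The Separation

Fix a word polynomial and an mABP of width at most $w$ and depth $d$ whose polynomial has the same support. Comparing degrees gives $d\ge n$. Delete all edges labeled zero, and then all nodes that lie on no source-sink path. We assume $w<k$ only where stated.

### 4.1 Spans and Loads

The first lemma is standard in monotone complexity; compare [JS82, DR26, KN26].

**Lemma 4.1.** *Each node $v$ has a set $S_v\subseteq[n]$ with the following properties.*

1. *The source has $S_v=\emptyset$ and the sink has $S_v=[n]$. Along an edge, $S_v$ loses no element and gains at most one.*
2. *Say that $v$ **pins** position $p$ if $p\in\Gamma(i)\cap\Gamma(i')$ for some $i\in S_v$ and $i'\notin S_v$. For such $p$, there is a value $c_v(p)$ such that $\kappa_p=c_v(p)$ whenever a source-sink path through $v$ produces $m_\kappa$.*

*Proof.* Let $\alpha$ be a monomial produced from the source to $v$, and let $\beta$ be one produced from $v$ to the sink. By monotonicity, $\alpha\beta=m_\kappa$ for some word $\kappa$. So the indices $i$ occurring in $\alpha$ are exactly those missing from $\beta$. Since $\alpha$ and $\beta$ vary independently, this set depends only on $v$. Call it $S_v$.

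The first claim holds because labels are affine. For the second, $\kappa_p$ can be read from $\alpha$ alone and also from $\beta$ alone. Hence it is the same for all pairs $(\alpha,\beta)$. ∎

For $U\subseteq[n]$, a node $v$ is *empty on* $U$ if $S_v\cap U=\emptyset$, and *full on* $U$ if $U\subseteq S_v$. Otherwise it *splits* $U$. Let $w_t(U)$ be the number of nodes in layer $t$ that split $U$.

A position $p$ is a *cut* of $v$ if $v$ splits $\{p,p+1\}$. Every cut is pinned. For an interval $B\subseteq[n]$, put $B^\circ=\{p: p,p+1\in B\}$. A node splits $B$ exactly when it has a cut in $B^\circ$.

For each word $\kappa$, fix one path $v_0,\dots,v_d$ producing $m_\kappa$. We call it *the path*, and all probabilities refer to a uniformly random $\kappa$. Define

$$\operatorname{span}(U)=\{t: v_t\text{ splits }U\},\qquad \operatorname{load}(U)=\max_{t\in\operatorname{span}(U)}w_t(U),$$

where the maximum of the empty set is $0$. Both depend on $\kappa$, and both are monotone in $U$. The span is an interval of at least $|U|-1$ times. In particular, $\operatorname{load}(U)\ge1$ whenever $|U|\ge2$.

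Call an event *$\gamma$-rare on $B$* if it is contained in an event of probability at most $\gamma$ that depends only on $\kappa|_{B^\circ}$. Such bounds add under unions. They multiply under intersections of events that are rare on disjoint intervals.

By Lemma 4.1, if each node of a fixed set $Z$ pins at least $j$ positions of $B^\circ$, then

$$\text{the event that the path visits } Z \text{ is } |Z|k^{-j}\text{-rare on } B. \tag{1}$$

In particular, for fixed $t$, the event $t\in\operatorname{span}(B)$ is $(w/k)$-rare on $B$.

### 4.2 Width-Reduction by Two

Let $Y$ be a set of nodes, $B$ an interval, and $a\le b$ times. We define two times that do not depend on $\kappa$.

- $t^+(Y,B,a)$ is the first time $\ge a$ whose layer has no node of $Y$ that is empty on $B$.
- $t^-(Y,B,b)$ is the last time $\le b$ whose layer has no node of $Y$ that is full on $B$.

They exist because the sink is full on $B$ and the source is empty on $B$.

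**Lemma 4.2** (Anchor Lemma). *Suppose that $\operatorname{span}(B)\subseteq[a,b]$ and that $v_t\in Y$ for all $t\in[a,b]$.*

1. *If $t^+(Y,B,a)\notin\operatorname{span}(B)$, then every layer in $\operatorname{span}(B)$ has a node of $Y$ that is empty on $B$.*
2. *If $t^-(Y,B,b)\notin\operatorname{span}(B)$, then every layer in $\operatorname{span}(B)$ has a node of $Y$ that is full on $B$.*

*Proof.* Suppose a layer $h\in\operatorname{span}(B)$ has no node of $Y$ that is empty on $B$. Then $a\le t^+\le h\le b$. Thus $v_{t^+}\in Y$, so $v_{t^+}$ is not empty on $B$. It is not full on $B$ either, because $v_h$ is not. Hence $t^+\in\operatorname{span}(B)$. The second part is symmetric. ∎

**Lemma 4.3.** *Let $w<k$, and fix $Y,B,a,b$. There are an interval $B'\subseteq B$ with $|B'|\ge|B|/(w+1)$ and an event $E$ with the following properties.*

1. *$E$ depends only on $\kappa|_{B^\circ}$ and has probability at least $(w+1)^{-2}$.*
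2. *If $E$ and the hypotheses of Lemma 4.2 hold, then every layer in $\operatorname{span}(B')$ has two nodes of $Y$ that do not split $B'$.*

*Proof.* For each node in layer $t^+(Y,B,a)$ that splits $B$, select one cut in $B^\circ$. These cuts divide $B$ into at most $w+1$ intervals. Let $B'$ be a longest one. For each node in layer $t^-(Y,B',b)$ that splits $B'$, select one cut in $(B')^\circ$.

Let $E$ be the event that $\kappa_p\ne c_v(p)$ for each of these nodes $v$ and its selected cut $p$. The two selections use disjoint sets of positions, so $\Pr[E]\ge(1-w/k)^2\ge(w+1)^{-2}$.

On $E$, we have $t^+(Y,B,a)\notin\operatorname{span}(B)$ and $t^-(Y,B',b)\notin\operatorname{span}(B')$. Apply the first part of Lemma 4.2 to $B$ and the second part to $B'$. ∎

Taking for $Y$ all nodes, with $B=[n]$, $a=0$ and $b=d$, we obtain an interval $A_0$ with

$$|A_0|\ge \frac n{w+1},\qquad \Pr[\operatorname{load}(A_0)\le w-2]\ge(w+1)^{-2}. \tag{2}$$

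This is enough to handle constant width.

**Proposition 4.4.** *If $3\le w<k$, $n\ge w^2$ and $r=\lfloor(w-1)/2\rfloor$, then*

$$\ln d\ge \frac{n^{1/r}}{18(w+1)^4}.$$

*Proof.* Put $M=\lceil8(w+1)^2\ln d\rceil$ and $L=2M(w+1)$. Consider an interval $U$ with $|U|\ge L$ and times $a\le b$. Fix $M$ disjoint subintervals of $U$ of length $\lfloor|U|/M\rfloor$. Apply Lemma 4.3 to each of them, with $Y$ the set of nodes that split $U$. The $M$ resulting events are independent, so the probability that none occurs is at most $d^{-8}$.

There are at most $4d^4$ triples $(U,a,b)$, and $4d^{-4}<(w+1)^{-2}$. By (2), some word has $\operatorname{load}(A_0)\le w-2$ and satisfies one of the $M$ events for every triple.

Fix this word, and for each $U$ take $[a,b]=\operatorname{span}(U)$. Then every interval $U$ with $|U|\ge L$ contains an interval $U'$ with

$$|U'|\ge\frac{\lfloor|U|/M\rfloor}{w+1}\ge\max\{2,|U|/L\},\qquad\operatorname{load}(U')\le\operatorname{load}(U)-2.$$

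If $|A_0|\ge L^r$, then $r$ applications give an interval of length at least 2 and load at most $w-2-2r\le0$. This is impossible. Hence $n<(w+1)L^r$, and so

$$n^{1/r}<2M(w+1)^2\le18(w+1)^4\ln d.\qquad∎$$

### 4.3 Descent

Fix a real parameter $\theta\ge4$. For a given word and a real $u$, call a dyadic interval $B$ *$u$-tight* if $\operatorname{load}(B)\le u$ and

$$\operatorname{load}(B')>u-\theta j$$

for every $j\ge1$ and every dyadic $B'\subseteq B$ with $|B'|=|B|/2^j\ge2$.

**Lemma 4.5** (Descent Lemma). *Let $g,u_0\ge1$ be integers, $M\ge4$ a power of two, $\ell_0\ge2$, and $0<\gamma\le12^{-16}$. Put $\Lambda=M^{\lfloor(u_0-1)/2\rfloor}$. If $M=4$, one may instead put $\Lambda=8^{u_0/\theta}$. Assume the following.*

- *(a) For every dyadic $B$ with $|B|\ge\ell_0$ and all $t,u$, the event "$t\in\operatorname{span}(B)$ and $B$ is $u$-tight" is $\gamma$-rare on $B$.*
- *(b) Some dyadic $A$ satisfies $|A|\ge16^gM\Lambda\ell_0$ and $\Pr[\operatorname{load}(A)\le u_0]\ge n^{-2}$.*

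*Then $d\ge\gamma^{-gM/80}$.*

*Proof.* Put $K=\lfloor\gamma^{-M/24}\rfloor\ge\gamma^{-M/48}$. If $d\ge K^g$, we are done, so assume $d<K^g$.

**The process.** Fix a word with $\operatorname{load}(A)\le u_0$. We maintain three objects:

- $M$ disjoint dyadic *blocks* of a common length $\ell$, whose union we call $U$;
- a *window* $I$ of times with $\operatorname{span}(U)\subseteq I$;
- a *budget* $u\ge\operatorname{load}(U)$.

Initially the blocks partition $A$, the window is $\{0,\dots,K^g-1\}$, and $u=u_0$. Divide the current window into $K$ equal *cells*, and call the first time of each cell a *grid time*. In each step, apply the first applicable rule below.

1. **Zoom.** Suppose the union of some $M/4$ blocks has its span inside one cell. Keep these blocks, cut each into four, and make that cell the window.
2. **Drop.** Suppose some block is not $u$-tight. Then it contains a dyadic $B'$ of length $\ell/2^j\ge2$, with $j\ge1$ and $\operatorname{load}(B')\le u-\theta j$. Cut $B'$ into $M$ new blocks and decrease $u$ by $\theta j$.

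If neither rule applies, then $\operatorname{span}(U)$ contains a grid time. Let $a$ and $b$ be the first and last grid times in it, and let $Y$ be the set of nodes that split $U$. Call a block $B$ *anchored* if $\operatorname{span}(B)$ contains one of the four times

$$a,\quad b,\quad t^+(Y,B,a),\quad t^-(Y,B,b).$$

3. **Record.** Suppose at least $M/4$ blocks are anchored. Record $M/4$ of them, each with one such time. Keep $M/4$ other blocks and cut each into four.
4. **Shelter.** Otherwise, choose a block $B$ with $\operatorname{load}(B)\le u-2$. Cut it into $M$ new blocks and decrease $u$ by $2$.

The process stops after its $g$-th Record step.

**The block in rule 4 exists.** Suppose that Zoom does not apply. If $v_a$ were full on $M/4$ blocks, the span of their union would lie in the part of $\operatorname{span}(U)$ before $a$. That part contains no grid time, so it lies in one cell, and Zoom would apply. Hence $v_a$ is full on fewer than $M/4$ blocks. Likewise, $v_b$ is empty on fewer than $M/4$ blocks.

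In rule 4, there is therefore a block $B$ that is not anchored, on which $v_a$ is not full and $v_b$ is not empty. As $a,b\notin\operatorname{span}(B)$, the node $v_a$ is empty on $B$ and $v_b$ is full on $B$. Thus

$$\operatorname{span}(B)\subseteq[a,b]\subseteq\operatorname{span}(U).$$

By Lemma 4.2, every layer in $\operatorname{span}(B)$ has two nodes that split $U$ but not $B$. So $\operatorname{load}(B)\le u-2$.

When $M=4$, rule 4 is never reached. Indeed, if Zoom does not apply, then $v_a$ is full on no block. Since $v_a$ splits $U$, it splits some block, and that block is anchored.

**The blocks stay long enough.** We show by induction that $\ell\ge\ell_0$. Suppose this holds now. Then $|I|\ge|U|-1>1$, so fewer than $g$ Zoom steps have occurred and the cells are defined.

Including the next step, there are at most $g$ Zoom steps and $g$ Record steps. Together they divide $\ell$ by at most $16^g$.

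Again including the next step, let $\sigma$ be the number of Shelter steps, and let $J$ be the sum of the values $j$ in the Drop steps. Each such step selects an interval of length at least 2, whose load is at least 1. Hence

$$2\sigma+\theta J\le u_0-1.$$

A Shelter step divides $\ell$ by $M$, and a Drop step divides it by $2^jM\le M^{2j}$. Since $\theta\ge4$, these steps together divide $\ell$ by at most $M^{\sigma+2J}\le M^{\lfloor(u_0-1)/2\rfloor}$. If $M=4$, then $\sigma=0$ and $2^jM\le8^j$, which also gives the bound $8^{u_0/\theta}$.

So the next length is at least $|A|/(M16^g\Lambda)\ge\ell_0$, and all the subdivisions exist. Each step divides $\ell$ by at least 4, so the process stops within $\log_4n$ steps.

**Counting transcripts.** The *transcript* of the process consists of the following data.

- The set of block lengths that occur. There are at most $n$ possibilities.
- The rule used in each step. Given the lengths, there are at most $4^{\log_4n}=n$ possibilities.
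- The interval selected in each Drop or Shelter step. A step from length $\ell$ to length $\ell'$ has $\ell/\ell'$ choices, so there are at most $n$ possibilities in total.
- The cell and the kept blocks in each Zoom step. There are at most $K2^M$ possibilities per step.
- In each Record step, the times $a,b$ and the fate of each block. A block is kept, discarded, or recorded with one of four times. There are at most $K^26^M$ possibilities per step.

Thus there are at most $n^3(K^312^M)^g$ transcripts.

A transcript determines all blocks, windows, budgets and recorded times, without further reference to the word. It records $gM/4$ pairwise disjoint blocks. Each is tight for the budget at that step, since Drop did not apply, and each has its recorded time in its span. By (a), a fixed transcript arises with probability at most $\gamma^{gM/4}$.

Finally, $K^3\le\gamma^{-M/8}$ and $12^M\le\gamma^{-M/16}$. With (b), this gives

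$$n^{-2}\le n^3\left(K^312^M\gamma^{M/4}\right)^g\le n^3\gamma^{gM/16}.$$

Therefore $d^5\ge n^5\ge\gamma^{-gM/16}$. ∎

### 4.4 Tight Intervals Are Rare

By (1), hypothesis (a) holds with $\gamma=w/k$. We need a better bound when $w$ is close to $k$. The first step is to show that a long passage through an interval loses a constant fraction of the words, even if $w=k-1$.

**Lemma 4.6** (Passage Lemma). *Let $w<k$ and $k\ge16$. Fix an interval $C$ and times $t_1\le t_2$. The following event is $\frac78$-rare on $C$: each of $v_{t_1}$ and $v_{t_2}$ has exactly one cut in $C^\circ$, and these two cuts differ by at least $k$.*

*Proof.* On this event, $v_t$ splits $C$ for every $t\in[t_1,t_2]$. Throughout the proof, we consider only nodes that split $C$ and only cuts in $C^\circ$. A node $v$ *agrees* with $\kappa$ if $\kappa_p=c_v(p)$ at all these cuts.

Call a position $p$ *dominant* at time $t$ if at least $2k/3$ nodes of layer $t$ have $p$ as their only cut. Each time has at most one dominant position. The following three cases depend only on the program.

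*Case 1: some $t\in[t_1,t_2]$ has no dominant position.* Let $x_pk$ be the number of nodes in layer $t$ whose only cut is $p$. Then $x_p<2/3$ and $\sum_p x_p<1$. By convexity, $1-x\ge3^{-3x/2}$ on $[0,2/3]$. So the probability that none of these nodes agrees with $\kappa$ is at least

$$\prod_p(1-x_p)\ge3^{-3/2}.$$

The probability that some node with two or more cuts agrees is at most $w/k^2<1/16$. Thus some node of layer $t$ agrees with probability at most $1-3^{-3/2}+1/16<7/8$. The event implies that such a node exists.

In the remaining cases, every $t\in[t_1,t_2]$ has a dominant position $\mu_t$. Call a node of layer $t$ *stray* unless its only cut is $\mu_t$. Each of these layers has fewer than $k/3$ stray nodes.

*Case 2: $|\mu_{t_1}-\mu_{t_2}|<k$, or $|\mu_{t+1}-\mu_t|\ge2$ for some $t_1\le t<t_2$.* In the first situation, the event forces $v_{t_1}$ or $v_{t_2}$ to be stray.

In the second, it forces $v_t$ or $v_{t+1}$ to be stray. Otherwise $S_{v_t}\cap C$ and $S_{v_{t+1}}\cap C$ would be nonempty proper initial or final segments of $C$. They are nested, hence of the same kind, and they differ in at most one element. Their cuts would then differ by at most one.

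In both situations, (1) shows that the event is $\frac23$-rare on $C$.

*Case 3: neither of the above.* Then $\mu_t$ takes at least $k$ distinct values $p_1,\dots,p_k$, say at times $h_1,\dots,h_k$. Since $w<k$, there is a letter $c_j$ that differs from $c_v(p_j)$ for every node $v$ of layer $h_j$ having the cut $p_j$.

Let $E_j$ be the event that $\kappa_{p_j}=c_j$ and no node of layer $h_j$ agrees with $\kappa$. Given $\kappa_{p_j}=c_j$, only stray nodes without the cut $p_j$ can agree, and each does so with probability at most $1/k$. Hence $\Pr[E_j]\ge 2/(3k)$. Also, $\Pr[E_i\cap E_j]\le k^{-2}$ for $i\ne j$. Bonferroni's inequality gives

$$\Pr\Big[\bigcup_jE_j\Big]\ge\frac23-\binom k2k^{-2}\ge\frac16.$$

This union depends only on $\kappa|_{C^\circ}$ and is disjoint from the event of the lemma. ∎

**Lemma 4.7.** *Let $w<k$ and $k\ge16$. Let $N\ge2$ be a power of two, and put $\Delta=\theta\log N$. For every dyadic $B$ with $|B|\ge Nk$ and all $t,u$, the event "$t\in\operatorname{span}(B)$ and $B$ is $u$-tight" is $\gamma$-rare on $B$, where*

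$$\gamma=\frac{N(\Delta+1)}k+2\left(\tfrac78\right)^{\lfloor N/6\rfloor}.$$

*Proof.* Cut $B$ into equal consecutive pieces $B_1,\dots,B_N$. Call a time $h$ *heavy for $B_j$* if $w_h(B)\le u$ and $w_h(B_j)>u-\Delta$. This notion does not depend on $\kappa$. At such a time, fewer than $\Delta$ nodes split $B$ without splitting $B_j$.

On the event, each piece has a heavy time in $\operatorname{span}(B)$. So at least $N/2$ pieces have one that is $\ge t$, or at least $N/2$ have one that is $\le t$. We show that the first alternative is $(\gamma/2)$-rare on $B$. The second is symmetric.

Let $h_j$ be the first time $\ge t$ that is heavy for $B_j$, or $\infty$ if there is none. Fix a set $\mathcal J$ of $N/2$ indices with the smallest values $h_j$. These choices do not depend on $\kappa$, and we may assume that $h_j$ is finite for $j\in\mathcal J$. Since $\operatorname{span}(B)$ is an interval containing $t$, the first alternative implies that $h_j\in\operatorname{span}(B)$ for all $j\in\mathcal J$.

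For $j\in\mathcal J$, call a node of layer $h_j$ *exceptional for $j$* if it splits $B$ but not $B_j$, or if it has at least two cuts in $B^\circ$. By (1), the event that the path visits an exceptional node for some $j$ is rare on $B$, with bound

$$\frac N2\left(\frac\Delta k+\frac w{k^2}\right)\le\frac{N(\Delta+1)}{2k}.$$

If the path visits no such node, then each $v_{h_j}$ with $j\in\mathcal J$ has exactly one cut in $B^\circ$, and this cut lies in $B_j^\circ$.

Sort $\mathcal J$ and form $\lfloor N/6\rfloor$ disjoint consecutive triples. For a triple $j<j'<j''$, let $C=B_j\cup B_{j+1}\cup\dots\cup B_{j''}$. The cuts at times $h_j$ and $h_{j''}$ are separated by $B_{j'}$, so they differ by at least $k$. By Lemma 4.6, this is $\frac78$-rare on $C$. The intervals $C$ are pairwise disjoint, so these bounds multiply to $(7/8)^{\lfloor N/6\rfloor}$. ∎

### 4.5 Putting the Pieces Together

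*Proof of Theorem 1.1.* Put $Q=kr/w$, so that $r<Q\le k$. If $r=1$, then $w\le4$. Hence $Q\ge5/4$ in all cases. We also use the elementary bound $rn^{1/r}\ge\log n$.

**Upper bound.** We have $\lfloor(w-2)/(2r-1)\rfloor\ge w/(12r)$. Theorem 2.1 therefore gives

$$\log D\le\log n+rn^{1/r}\log(13Q)=O(rn^{1/r}\log Q).$$

**Lower bound.** Choose a sufficiently large absolute constant $Q_0$, and then a sufficiently large absolute constant $n_0\ge2^{Q_0}$.

*Case 1: $n\le n_0$.* Here $rn^{1/r}=O(1)$. Every word has a time in $\operatorname{span}([n])\subseteq[d-1]$, so (1) gives $d\ge k/w$. Together with $d\ge n\ge w$, this yields $d^2\ge k\ge Q$, as required.

*Case 2: $n>n_0$ and $Q\le Q_0$.* Then $r<Q_0\le\log n$. So $r=\lfloor(w-1)/2\rfloor$, and $w$ is bounded by a constant. Proposition 4.4 gives the claim.

*Case 3: $n>n_0$ and $Q>Q_0$.* We apply the Descent Lemma with

$$\theta=\frac{48w}r,\qquad\gamma=Q^{-1/2},\qquad\ell_0=2wr^2.$$

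For large $Q_0$, we have $\gamma\le12^{-16}$ and $k\ge16$.

We first verify hypothesis (a). If $k\ge wr$, then $w/k\le Q^{-1/2}$, and (1) suffices. If $k<wr$, then $Q<r^2$. Choose a power of two $N$ with $Q^{1/4}\le N<2Q^{1/4}$. Then $Nk\le\ell_0$, and the bound of Lemma 4.7 is at most

$$\frac{49N\log N}Q+2\left(\tfrac78\right)^{\lfloor N/6\rfloor}=O(Q^{-3/4}\log Q).$$

This is at most $Q^{-1/2}$ for large $Q_0$.

For hypothesis (b), we distinguish two ranges.

*Case 3a: $n^{1/r}\ge2^{14}$.* Then $r=\lfloor(w-1)/2\rfloor$, so $w\le4r$ and $\ell_0\le8r^3$. By (2), there is a dyadic $A\subseteq A_0$ with $|A|\ge n/(20r)$ whose load is at most $w-2$ with probability at least $n^{-2}$.

Take $u_0=w-2$ and $g=r$. Let $M\ge4$ be the largest power of two that is at most $2^{-12}n^{1/r}$. Then $\Lambda=M^{r-1}$, and since $160r^4\le2^{8r}$,

$$16^gM\Lambda\ell_0\le2^{-8r}n\cdot8r^3\le\frac n{20r}.$$

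The Descent Lemma gives $\log d\ge\frac{rM}{160}\log Q=\Omega(rn^{1/r}\log Q)$.

*Case 3b: $n^{1/r}<2^{14}$.* Take

$$A=[2^{\lfloor\log n\rfloor}],\qquad u_0=w,\qquad M=4,\qquad g=\lfloor(\log n)/16\rfloor.$$

The load condition always holds. We use $\Lambda=8^{w/\theta}=2^{r/16}\le(2n)^{1/16}$. Since $w\le\sqrt n$,

$$16^gM\Lambda\ell_0\le8\,n^{1/4}(2n)^{1/16}\sqrt n\,\lceil\log n\rceil^2\le n/2\le|A|$$

for large $n_0$. The Descent Lemma gives $\log d\ge\frac g{40}\log Q=\Omega(\log n\log Q)$. This proves the claim, because $rn^{1/r}=O(\log n)$ in this range. ∎

**Corollary 4.8.** *If $3\le w<k$ and $n\ge w^2$, then $D(w,k,n)\ge n^{\Omega(\log\log n)}$.*

*Proof.* If $r\ge\sqrt{\log n}$, use $rn^{1/r}\ge\log n$ and $Q>r$ in Theorem 1.1. Otherwise use $n^{1/r}\ge2^{\sqrt{\log n}}$ and $Q\ge5/4$. ∎

**Corollary 4.9.** *For every polynomially bounded function $w$ with $w(n)\ge3$,*

$$\mathsf{mVBP}_{w(n)}\subsetneq\mathsf{mVBP}_{w(n)+1}.$$

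*Proof.* The family $\mathrm{imm}_{w(n)+1,\;n+w(n)^2}$ has polynomial-size mABPs of width $w(n)+1$. By Corollary 4.8, width $w(n)$ requires depth $n^{\Omega(\log\log n)}$. ∎

## 5 Connections to Constant-Depth Monotone Formulas

Dörfler and Rogovskyy prove $\mathsf{mVF}_{2j}\subseteq\mathsf{mVBP}_{2j+1}$ [DR26, Corollary 5.9]. This width cannot be lowered.

**Theorem 5.1.** *For every $j\ge2$, we have $\mathsf{mVF}_{2j}\not\subseteq\mathsf{mVBP}_{2j}$.*

*Proof.* Let $f_m=\mathrm{imm}_{k,n}$ with $k=2j+1$ and $n=\lfloor\log m\rfloor^j$. By [DR26, Lemma 5.4], $f_m$ has a monotone formula of depth at most $2j$ with at most $nk^{j(n^{1/j}-1)}=m^{O(1)}$ leaves.

For width $2j$ and large $m$, Proposition 4.4 applies with $r=j-1$. It gives $\log d=\Omega_j\big((\log m)^{j/(j-1)}\big)$, so the depth is superpolynomial in $m$. ∎

## 6 Monotone Formulas in the Superconstant Regime

For formulas of unbounded depth, we use the nested inner product. Fournier, Limaye, Malod, Srinivasan and Tavenas [FLMST23] used this polynomial to show that their depth reduction is tight.

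Let $n=2^h$. The *midpoint* of a dyadic interval of length at least 2 is the position between its two halves. This gives a bijection between such intervals in $[n]$ and the positions in $[n-1]$. Let $\Gamma(i)$ consist of the midpoints of the dyadic intervals containing $i$, and call the resulting word polynomial $H_{k,n}$.

To compute it, sum over the letter at the midpoint of $[n]$, multiply the two halves, and recurse. This gives a monotone formula with $(2k)^h$ leaves.

In an mABP for $H_{k,n}$, a node that splits a dyadic interval pins the midpoint of every dyadic interval containing it. This yields hypothesis (a) of the Descent Lemma even when $w$ is much larger than $k$.

**Lemma 6.1.** *Let $k\ge4$ and $\theta=4$, and consider an mABP of width at most $w$ for $H_{k,n}$. For every dyadic $B$ with $|B|\ge4w$ and all $t,u$, the event "$t\in\operatorname{span}(B)$ and $B$ is $u$-tight" is $(33/k)$-rare on $B$.*

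*Proof.* Put $J=\lceil\log w\rceil$ and $B_0=B$. For $1\le j\le J$, let $B_j$ be the left half of $B_{j-1}$. Then $|B_J|\ge2$, and a node that splits $B_j$ pins at least $j+1$ positions of $B^\circ$.

Call a time $\tau$ *$j$-heavy* if $w_\tau(B)\le u$ and $w_\tau(B_j)>u-4j$. Put $T_0=\{t\}$. To form $T_j$, take for each $\tau\in T_{j-1}$ the first $j$-heavy time $\ge\tau$ and the last $j$-heavy time $\le\tau$, whenever they exist. These sets do not depend on $\kappa$, and $|T_j|\le2^j$.

Suppose the event holds and $T_{j-1}$ meets $\operatorname{span}(B_{j-1})$. By tightness, this span contains a $j$-heavy time. Being an interval, it therefore contains some $\tau\in T_j$. Either $\tau\in\operatorname{span}(B_j)$, or $v_\tau$ is one of the fewer than $4j$ nodes in layer $\tau$ that split $B_{j-1}$ but not $B_j$.

By induction, either the path visits such a node for some $j\le J$, or $T_J$ meets $\operatorname{span}(B_J)$. By (1), the event is rare on $B$, with bound

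$$\sum_{j\ge1}2^j\cdot4j\cdot k^{-j}+2^Jwk^{-J-1}\le\frac{32}k+\frac1k.\qquad∎$$

**Theorem 6.2.** *Let $k=33\cdot12^{16}$, and let $n$ be a power of two. If $w\le(\log n)/8$, then every mABP of width at most $w$ for $H_{k,n}$ has depth $2^{\Omega(wn^{1/w})}$. Consequently, $\mathsf{mVF}\not\subseteq\mathsf{mVBP}_{o(\log n)}$.*

*Proof.* Apply the Descent Lemma with

$$\theta=4,\qquad\gamma=12^{-16},\qquad\ell_0=4w,\qquad A=[n],\qquad g=u_0=w.$$

Let $M\ge4$ be the largest power of two that is at most $n^{1/w}/64$. Lemma 6.1 gives hypothesis (a). Hypothesis (b) holds because

$$16^gM\Lambda\ell_0\le16^wM^w4^w\le n.$$

Hence $\log d=\Omega(wM)=\Omega(wn^{1/w})$.

For $w=o(\log n)$, this is $\omega(\log n)$. On the other hand, $k$ is constant, so $H_{k,n}$ has monotone formulas of size polynomial in $n$. To obtain a family indexed by all integers, round the index down to a power of two. ∎

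Thus the inclusion $\mathsf{mVF}\subseteq\mathsf{mVBP}_{O(\log n)}$ of [DR26, Proposition 6.2] is optimal. Moreover, $\mathsf{mVBP}_{w(n)}\not\subseteq\mathsf{mVF}$ for unbounded $w$ [DR26, Corollary 6.3]. So the two classes are incomparable for every unbounded $w\in o(\log n)$.
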